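\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Pointlike Fields and Graded-Local Conformal Nets]{Pointlike Fields and the Correspondence between Vertex Operator Superalgebras and Graded-Local Conformal Nets}
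\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carpi-Gaudio-Hillier correspondence between strongly graded-local vertex operator superalgebras and graded-local conformal nets. Vertex operators are evaluated at points of the circle, as forms on smooth vectors. One differentiation then shows that any generating set of fields produces the same local von Neumann algebras, and a linear differential equation in finite dimensions gives diffeomorphism covariance. Neither step uses modular theory, quasi-primary vectors or the graded locality of the net. We also recover the superalgebra from its net and prove the converse construction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A unitary chiral conformal field theory can be described by its fields, which form a vertex operator algebra (VOA), or by its bounded local observables, which form a conformal net. Carpi, Kawahigashi, Longo and Weiner \cite{CKLW18} connected the two descriptions for strongly local VOAs. Carpi, Gaudio and Hillier \cite{CGH} extended the connection to vertex operator superalgebras (VOSAs) and graded-local conformal nets.

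In both works the net $\A_V$ is generated by the smeared vertex operators of all vectors of $V$. In a given model one controls only a generating set $\F\subseteq V$, and hence an apparently smaller family of algebras $\A_\F$. The technical core of the correspondence is the passage from $\A_\F$ to $\A_V$. Our purpose is to give a simpler proof of the correspondence, this passage included. The notation in the following statement is explained in Section \ref{sec:prelim}.

\begin{theo}\label{theo:main}
Let $V$ be a simple energy-bounded unitary VOSA.
\begin{itemize}
\item[(i)] If $\F$ is a set of homogeneous vectors generating $V$, then $\A_\F(I)=\A_V(I)$ for every interval $I$.
\item[(ii)] If $\A_\F(I')\subseteq Z\A_\F(I)'Z^*$ for one such $\F$ and one $I$, then $V$ is strongly graded-local. If $V$ is strongly graded-local, then $\A_V$ is an irreducible graded-local conformal net.
\item[(iii)] If $V$ is strongly graded-local, then its smeared vertex operators are the Fredenhagen-J\"or{\ss} operators of $\A_V$, so that $\A_V$ determines $V$. Two simple strongly graded-local unitary VOSAs are isomorphic if and only if their nets are. Moreover, $\Aut(\A_V)$ is the group of unitary automorphisms of $V$, and it equals $\Aut(V)$ when the latter is compact.
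\end{itemize}
\end{theo}

This contains Theorems 4.28, 4.29, 4.32, 6.4 and 8.8 of \cite{CGH}. Part (i) is stronger than the result there, which assumes that $\F$ consists of quasi-primary vectors and that $\A_\F$ is graded-local.

These assumptions are needed for the method of \cite[Theorem 8.1]{CKLW18} and \cite[Theorem 6.4]{CGH}. That method first proves that $\A_\F$ is a M\"obius covariant net, through a Reeh-Schlieder theorem for polynomials in the fields. It then shows that the twisted modular conjugation of this net is an automorphism of $V$, and identifies it with the PCT operator by a Bisognano-Wichmann theorem for smeared fields. Finally, it uses the adjoint of the Tomita operator and twisted duality to affiliate the remaining fields. The resulting criterion is a standard tool, see e.g.\ \cite{CTW22,Gui25}, and we know of no other proof of it.

Later work has advanced the purely even theory in other directions. Energy bounds were removed from the construction of the net in \cite{RTT22}, and a general Bisognano-Wichmann theorem for fields was proved in \cite{Ten25}. Using the semigroup of annuli, Henriques and Tener \cite{HT25,HT26a,HT26b} showed that every local conformal net comes from a strongly local VOA. Strong locality of strongly rational unitary VOAs is the subject of \cite{OAI26}. We use none of these results.

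Our proof rests on one observation. For large $N$, the energy bounds and locality make $(z-w)^NY(a,z)Y(b,w)$ a \emph{smooth function} of $(z,w)\in S^1\times S^1$, with values in the forms on smooth vectors. The fields of the vectors $a_{(n)}b$ are its derivatives on the diagonal. An operator commuting with the fields of $a$ and $b$ in $I$ commutes with this function on $I\times I$, and hence with those derivatives. This replaces the whole modular argument. Working at a point also reduces covariance to an ordinary differential equation, which treats even and odd vectors together. No decomposition into quasi-primary vectors and no action of covering groups on test functions is required.

Several ingredients have a history. Pointlike fields as energy-bounded forms go back to Fredenhagen and Hertel \cite{FH81}. The closest precedents for (i) are the results of Driessler, Summers and Wichmann \cite{DSW86} on fields in one Borchers class, and of Bostelmann \cite{Bos05} on the locality of normal products under phase space conditions. The algebraic identity behind (i) is the usual associativity of vertex operators \cite{FHL93,Kac01}. Smoothing by rotations, the density statement in Lemma \ref{lem:dense} and the polar decomposition of isomorphisms are taken from \cite{CKLW18}. Lemma \ref{lem:flow} is a version on the circle of Huang's change of coordinates formula \cite{Hua97}; differential equations are used for the covariance of smeared (quasi-)primary fields in \cite{CKL08,CKLW18}.

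Theorem \ref{theo:main} is proved in Sections \ref{sec:forward} and \ref{sec:back}. Section \ref{sec:converse} is not needed for it. There we give a short proof of the Bisognano-Wichmann property \cite[Theorem 5.4]{CGH} and deduce the converse construction \cite[Theorem 8.9]{CGH}. No result of \cite{CGH} is used in any proof. We do not revisit its treatment of subnets or its examples.

\section{Graded-local conformal nets and vertex operator superalgebras}\label{sec:prelim}

We fix the definitions and list the published facts that will be used. Scalar products are linear in the second variable.

\subsection{Graded-local conformal nets}

Let $\J$ be the set of non-empty, non-dense open arcs of $S^1$. For $I\in\J$, put $I':=S^1\setminus\overline I$, and let $\tilde I\subset\R$ be any component of the preimage of $I$ under $x\mapsto e^{ix}$. We write $J\Subset I$ if $J\in\J$ and $\overline J\subset I$. Let $G$ be the universal cover of $\Diff^+(S^1)$, and let $G(I)$ be the identity component of its subgroup acting trivially on $I'$.

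A \textbf{graded-local conformal net} \cite{CKL08} is a family of von Neumann algebras $(\A(I))_{I\in\J}$ on a separable Hilbert space $\Hh$. It comes with a unit vector $\Omega$, a self-adjoint unitary $\Gamma$ fixing $\Omega$, and a strongly continuous projective unitary representation $U$ of $G$, lifted to a true representation on the M\"obius subgroup. With $Z:=(1-i\Gamma)/(1-i)$, the axioms are:
\begin{itemize}
\item[\textbf{(A)}] $\A(J)\subseteq\A(I)$ for $J\subseteq I$;
\item[\textbf{(B)}] $U(\gamma)\A(I)U(\gamma)^*=\A(\gamma I)$ for $\gamma\in G$, and $U(\gamma)\in\A(I')'$ for $\gamma\in G(I)$;
\item[\textbf{(C)}] the generator $L_0$ of rotations is positive;
\item[\textbf{(D)}] $\Omega$ is M\"obius invariant and cyclic for $\bigvee_I\A(I)$;
\item[\textbf{(E)}] $\Gamma\A(I)\Gamma=\A(I)$ and $\A(I')\subseteq Z\A(I)'Z^*$.
\end{itemize}
The net is \textbf{irreducible} if $\bigvee_I\A(I)=B(\Hh)$. An \textbf{isomorphism} of nets is a unitary preserving the vacuum and the algebras of all intervals. We will use two general facts from \cite[Theorem 1, Corollaries 3 and 9]{CKL08}, though not before Section \ref{sec:back}.
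\begin{itemize}
\item[\textbf{(N1)}] $\Omega$ is cyclic for every $\A(I)$, and $\Gamma=e^{2\pi iL_0}$.
\item[\textbf{(N2)}] Isomorphisms of nets intertwine the M\"obius representations.
\end{itemize}

Put $\Lambda:=1+L_0$, and let $\Hh^\infty$ be the Fr\'echet space of smooth vectors for $L_0$, with the norms $\norm{\Lambda^r\cdot}$. For a real smooth $2\pi$-periodic function $f$, let $\exp(tf)\in G$ be the flow of $f\frac{d}{dx}$. We need two facts about diffeomorphisms, for which see also \cite[Section 3.2]{CKLW18}.
\begin{itemize}
\item[\textbf{(D1)}] A positive-energy unitary representation $(L_n)$ of the Virasoro algebra integrates to a strongly continuous projective representation of $G$, with $U(\exp(tf))=e^{itT(f)}$. Here $T(f)$ is the self-adjoint closure of $\sum_n\widehat f_nL_n$. The operators $e^{itT(f)}$ preserve $\Hh^\infty$, and $t\mapsto e^{itT(f)}\xi$ is differentiable in $\Hh^\infty$ for all $\xi\in\Hh^\infty$. See \cite{GW85} and \cite[Proposition 2.1, Corollary 2.2, Theorem 5.2.1]{Tol99}.
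\item[\textbf{(D2)}] The elements $\exp(tf)$ generate $G$. Those with $f$ supported over $I$ generate a dense subgroup of $G(I)$. See \cite[Remark 3.1]{CKLW18} and \cite[Section 2.4]{Car04}.
\end{itemize}

\subsection{Unitary VOSAs}

For vertex superalgebras we follow \cite{Kac01}. A VOSA is graded by the finite-dimensional eigenspaces $V_d$ of $L_0$, with $d\in\half\Z$ bounded below, and $V_d$ has parity $2d$ modulo $2$. The vacuum is $\Omega$ and the conformal vector is $\nu$. For \textbf{homogeneous} $a\in V_d$ we write $d_a:=d$ and
\[
Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}=\sum_{n\in\Z-d}a_nz^{-n-d}.
\]
We set $a_n:=0$ for the other $n\in\half\Z$, and extend $a\mapsto a_n$ linearly. Thus $a_nV_q\subseteq V_{q-n}$ and $\nu_n=L_n$. We use the following standard identities \cite[Chapter 4]{Kac01}, in which $a,b$ are homogeneous and $\epsilon$ is $-1$ if both are odd and $1$ otherwise:
\begin{gather}
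Y(a,z)\Omega=e^{zL_{-1}}a,\qquad Y(a,z)b=\epsilon\, e^{zL_{-1}}Y(b,-z)a,\label{eq:skew}\\
[L_m,a_n]=\sum_{j\geq0}\binom{m+1}{j}(L_{j-1}a)_{m+n},\qquad (L_{-1}a)_n=-(n+d_a)a_n,\label{eq:comm}\\
\begin{split}
Y(a_{(n)}b,w)=\operatorname{Res}_z\big(&\iota_{z,w}(z-w)^n\,Y(a,z)Y(b,w)\\
&-\epsilon\,\iota_{w,z}(z-w)^n\,Y(b,w)Y(a,z)\big).
\end{split}\label{eq:assoc}
\end{gather}
Here $\iota_{z,w}$ denotes expansion in the domain $|z|>|w|$.

A VOSA is \textbf{unitary} if it has a scalar product with $\norm\Omega=1$ and an antilinear involutive automorphism $\theta$ such that
\begin{equation}\label{eq:adj}
(a_nu|v)=(u|\overline a_{-n}v),\qquad \overline a:=e^{L_1}(-1)^{2L_0^2+L_0}\theta a,
\end{equation}
for all $a,u,v\in V$. Its completion is denoted by $\Hh$, and $\Gamma:=e^{2\pi iL_0}$.

A simple unitary VOSA has non-negative weights and $V_0=\C\Omega$. Indeed, $2d\norm a^2=\norm{L_{-1}a}^2$ for $a$ of lowest weight $d$. For $a\in V_0$, the field $Y(a,z)$ is therefore constant and commutes with all fields. Its eigenspaces are ideals, so it is a scalar.

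\subsection{Pointlike and smeared vertex operators}\label{subsec:fields}

A vector $a$ satisfies \textbf{energy bounds} if there are constants $M,s,k$ with
\[
\norm{a_nv}\leq M(1+|n|)^s\norm{\Lambda^kv}\qquad\forall n\in\tfrac12\Z\ \ \forall v\in V.
\]
Since $a_n$ maps distinct weight spaces to orthogonal ones, it is equivalent to ask that the norm of $a_{q-p}:V_q\to V_p$ be bounded by a polynomial in $p$ and $q$. We call $V$ \textbf{energy-bounded} if all its vectors satisfy energy bounds.

The components $\xi_p\in V_p$ of a vector $\xi\in\Hh^\infty$ decay rapidly. So for $a$ satisfying energy bounds and $x\in\R$, we can define the \textbf{pointlike field} $\Phi(a,x)=\sum_na_ne^{-inx}$ as the sesquilinear form
\[
(\xi|\Phi(a,x)\eta):=\sum_{p,q}e^{i(p-q)x}(\xi_p|a_{q-p}\eta_q)\qquad\forall\xi,\eta\in\Hh^\infty.
\]
This is smooth in $x$, and each derivative is bounded by $C\norm{\Lambda^r\xi}\norm{\Lambda^r\eta}$ for suitable $C,r$.

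For $\varphi\in C_c^\infty(\R)$, put $\widehat\varphi(n):=\frac1{2\pi}\int\varphi(x)e^{-inx}dx$. The operator $\sum_n\widehat\varphi(n)a_n$ maps $\Hh^\infty$ continuously into itself, and it is closable by \eqref{eq:adj}. Its closure is the \textbf{smeared vertex operator} $Y(a,\varphi)$. Every dense subspace of $\Hh^\infty$, such as $V$, is a core for it, and
\begin{gather}
(\xi|Y(a,\varphi)\eta)=\frac1{2\pi}\int\varphi(x)(\xi|\Phi(a,x)\eta)\,dx,\label{eq:smear}\\
e^{itL_0}Y(a,\varphi)e^{-itL_0}=Y(a,\varphi(\cdot-t)).\label{eq:rot}
\end{gather}
For even or odd $a$, this is the operator of \cite{CGH} whose test function is the periodization or antiperiodization of $\varphi$, respectively. The modes are recovered by taking $\varphi(x)=e^{inx}\rho(x)$, where $\rho\in C_c^\infty(\R)$ satisfies $\sum_k\rho(x+2\pi k)=1$.

Let $S$ be a set of vectors of definite parity satisfying energy bounds. Define
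\[
\A_S(I):=W^*\big(Y(a,\varphi)\mid a\in S,\ \varphi\in C_c^\infty(\tilde I)\big).
\]
This means that $B\in\A_S(I)'$ if and only if $BY\subseteq YB$ and $B^*Y\subseteq YB^*$ for all the listed operators $Y$. Changing the lift $\tilde I$ only changes signs. For energy-bounded $V$, we write $\A_V$ when $S$ consists of all even and all odd vectors. Then $V$ is \textbf{strongly graded-local} if $\A_V(I')\subseteq Z\A_V(I)'Z^*$ for all $I\in\J$.

\section{From VOSAs to graded-local conformal nets}\label{sec:forward}

Throughout this section, $V$ is a simple unitary VOSA. We first express the local algebras through pointlike fields, and then prove parts (i) and (ii) of Theorem \ref{theo:main}.

\subsection{Smooth commutants}

Call $B\in B(\Hh)$ \textbf{smooth} if $B$ and $B^*$ preserve $\Hh^\infty$. They then act continuously on it, by the closed graph theorem. For any $B\in B(\Hh)$ and $h\in C_c^\infty(\R)$, the operator
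\[
B_h:=\int h(t)\,e^{itL_0}Be^{-itL_0}\,dt
\]
is smooth, because $e^{isL_0}B_he^{-isL_0}=B_{h(\cdot-s)}$ depends smoothly on $s$ in norm. Moreover, $B_h\to B$ strongly when $h$ runs through an approximate identity.

A smooth $B$ \textbf{commutes} with a form $\Psi$ if $(B^*\xi|\Psi\eta)=(\xi|\Psi B\eta)$ for all $\xi,\eta\in\Hh^\infty$. Let $\Cc_S(I)$ be the set of smooth $B$ such that $B$ and $B^*$ commute with $\Phi(a,x)$ for all $a\in S$ and $x\in\tilde I$.

\begin{lem}\label{lem:commutant}
$\Cc_S(I)$ is the set of smooth elements of $\A_S(I)'$, and
\[
\A_S(I)=\bigvee_{J\Subset I}\Cc_S(J)'.
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:smear}, since the forms are continuous in $x$ and $\Hh^\infty$ is a core. It gives $\A_S(J)\subseteq\Cc_S(J)'$, and the algebras $\A_S(J)$ with $J\Subset I$ generate $\A_S(I)$.

Conversely, let $J\Subset I$ and $B\in\A_S(I)'$. By \eqref{eq:rot}, $B_h\in\A_S(J)'$ when $h$ is supported near $0$. Hence $B_h\in\Cc_S(J)$, and $B\in\Cc_S(J)''$. Taking commutants gives $\Cc_S(J)'\subseteq\A_S(I)$.
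\end{proof}

\subsection{Generators}

The next lemma is the main step of the paper.

\begin{lem}\label{lem:product}
Let $a,b$ be homogeneous vectors satisfying energy bounds, and let $c:=a_{(n)}b$ with $n\in\Z$. Then $c$ satisfies energy bounds. If a smooth operator $B$ commutes with $\Phi(a,x)$ and $\Phi(b,x)$ for all $x\in\tilde I$, then it commutes with $\Phi(c,x)$ for all $x\in\tilde I$.
\end{lem}

\begin{proof}
By the locality axiom, there is an integer $N>\max(n,0)$ such that
\[
F(z,w):=(z-w)^NY(a,z)Y(b,w)=\epsilon\,(z-w)^NY(b,w)Y(a,z).
\]
Write $F(z,w)=\sum_{j,l}F_{j,l}\,z^{-j-d_a}w^{-l-d_b}$. With $\beta_k:=(-1)^k\binom Nk$,
\begin{equation}\label{eq:Fjl}
F_{j,l}=\sum_{k=0}^N\beta_k\,a_{j+N-k}b_{l+k}=\epsilon\sum_{k=0}^N\beta_k\,b_{l+k}a_{j+N-k}.
\end{equation}
This operator maps $V_q$ to $V_p$, where $p=q-j-l-N$. It vanishes on $V_q$ if $l>q$, by the first expression, and if $j>q$, by the second. So the components $F_{j,l}:V_q\to V_p$ are non-zero only for
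\[
-p-N\leq j,l\leq q.
\]
In this range, the energy bounds for $a$ and $b$ bound their norms by a polynomial in $p$ and $q$. Consequently,
\[
\Psi(x,y):=\sum_{j,l}F_{j,l}\,e^{-ijx-ily}
\]
is a continuous form on $\Hh^\infty$ depending smoothly on $(x,y)\in\R^2$, and its derivatives are continuous forms too.

Put $m:=N-n-1$. By \eqref{eq:assoc} and the identity $(\iota_{z,w}-\iota_{w,z})(z-w)^{-m-1}=\frac1{m!}\partial_w^m\delta(z-w)$,
\[
Y(c,w)=\frac1{m!}\,\partial_z^mF(z,w)\Big|_{z=w}.
\]
In modes, this reads $c_r=\sum_{j+l+N=r}\binom{-j-d_a}{m}F_{j,l}$, which gives the energy bounds for $c$. On the circle, it reads
\begin{equation}\label{eq:diagonal}
\Phi(c,y)=\frac{e^{i(d_c-d_b)y}}{m!}\,(-ie^{-ix}\partial_x)^m\big[e^{-id_ax}\Psi(x,y)\big]\Big|_{x=y},
\end{equation}
first between vectors of $V$ and then, by continuity, on $\Hh^\infty$.

Now let $\varphi,\psi\in C_c^\infty(\tilde I)$. By \eqref{eq:Fjl},
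\[
\frac1{(2\pi)^2}\iint\varphi(x)\psi(y)\Psi(x,y)\,dx\,dy=\sum_{k=0}^N\beta_k\,Y(a,e^{i(N-k)x}\varphi)\,Y(b,e^{iky}\psi),
\]
again first on $V$ and then on $\Hh^\infty$. The operator $B$ commutes with the right-hand side. Therefore, for $\xi,\eta\in\Hh^\infty$, the smooth function
\[
(B^*\xi|\Psi(x,y)\eta)-(\xi|\Psi(x,y)B\eta)
\]
vanishes on the open set $\tilde I\times\tilde I$. So do its derivatives, and \eqref{eq:diagonal} gives the claim.
\end{proof}

\begin{theo}\label{theo:generators}
Suppose that $V$ is generated by a set $\F$ of homogeneous vectors satisfying energy bounds. Then $V$ is energy-bounded and $\A_\F(I)=\A_V(I)$ for all $I\in\J$.
\end{theo}

\begin{proof}
$V$ is spanned by the vectors $a^1_{(n_1)}\cdots a^k_{(n_k)}\Omega$ with $a^i\in\F$. By Lemma \ref{lem:product} and induction on $k$, they satisfy energy bounds and $\Cc_\F(J)=\Cc_V(J)$ for all $J\in\J$. Now apply Lemma \ref{lem:commutant}.
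\end{proof}

\subsection{Covariance and the graded-local conformal net}

Assume from now on that $V$ is energy-bounded, and let $U$ be given by (D1).

\begin{lem}\label{lem:flow}
Let $f$ be real, smooth and $2\pi$-periodic, and put $U_t:=e^{itT(f)}$. Let $a\in V_d$ and $x\in\R$, and let $x_t$ solve $\dot x_t=f(x_t)$ with $x_0=x$. Then there are vectors $a^t\in E:=\bigoplus_{k\in\Z_{\geq0}}V_{d-k}$ such that
\[
U_t\,\Phi(a,x)\,U_t^*=\Phi(a^t,x_t)\qquad\forall t\in\R
\]
as forms on $\Hh^\infty$. If $f$ vanishes near $x$, then $a^t=a$ and $x_t=x$.
\end{lem}

\begin{proof}
For $b\in E$, equations \eqref{eq:comm} give
\[
[L_m,b_n]=-(m+n)b_{m+n}+(D_mb)_{m+n},\qquad D_m:=mL_0+\sum_{j\geq1}\binom{m+1}{j+1}L_j.
\]
On the finite-dimensional space $E$, the operator $D_m$ is a polynomial in $m$. Hence $R(y):=i\sum_m\widehat f_me^{imy}D_m$ is a finite linear combination of derivatives of $f$ at $y$, with coefficients in $\End(E)$. Multiplying the commutation relation by $i\widehat f_me^{-iny}$ and summing, we obtain the identity of forms
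\begin{equation}\label{eq:infinitesimal}
i[T(f),\Phi(b,y)]=f(y)\,\partial_y\Phi(b,y)+\Phi(R(y)b,y).
\end{equation}
Let $a^t\in E$ solve the linear equation $\frac d{dt}a^t=R(x_t)a^t$ with $a^0=a$. For $\xi,\eta\in\Hh^\infty$, the function
\[
t\mapsto(U_t\xi|\Phi(a^t,x_t)U_t\eta)
\]
is differentiable by (D1) and the bounds of Section \ref{subsec:fields}. Its derivative is zero by \eqref{eq:infinitesimal}, which proves the first claim. If $f$ vanishes near $x$, then $x_t=x$ and $R(x)=0$.
\end{proof}

\begin{theo}\label{theo:net}
The family $\A_V$ is irreducible and satisfies \textup{(A)--(D)}, as well as $\Gamma\A_V(I)\Gamma=\A_V(I)$. If $\A_V(I')\subseteq Z\A_V(I)'Z^*$ for one $I\in\J$, then this holds for all $I\in\J$.
\end{theo}

\begin{proof}
Axioms (A) and (C) are clear. The vacuum is M\"obius invariant because $L_n\Omega=0$ for $n=0,\pm1$.

Let $\gamma=\exp(tf)$. Conjugation by $U_t$ preserves smoothness, so Lemma \ref{lem:flow} gives $U_t^*\Cc_V(\gamma J)U_t\subseteq\Cc_V(J)$. Replacing $t$ by $-t$ shows that equality holds. By Lemma \ref{lem:commutant}, $U_t\A_V(I)U_t^*=\A_V(\gamma I)$. If $f$ is supported over $I$, the last claim of Lemma \ref{lem:flow} gives $U_t\in\Cc_V(I')\subseteq\A_V(I')'$. Axiom (B) now follows from (D2) and strong continuity.

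The rotation by $2\pi$ gives $\Gamma\A_V(I)\Gamma=\A_V(I)$. The operator $Z$ commutes with $U$, and the M\"obius group acts transitively on $\J$. So graded locality for one interval implies it for all.

Finally, let $B$ commute with every $\A_V(I)$. For $u,v\in V$ and homogeneous $a$, we have
\[
(Y(\overline a,\overline\varphi)u|Bv)=(u|BY(a,\varphi)v)
\]
when $\varphi$ has small support, and hence for all $\varphi$ by linearity. Thus $(\overline a_{-n}u|Bv)=(u|Ba_nv)$. Taking $a=\nu$ and $n=0$ shows that $B$ preserves each $V_q$. It follows that $B\Omega=\lambda\Omega$ for some $\lambda\in\C$, and that $B$ commutes with all modes. Hence $Ba=Ba_{(-1)}\Omega=\lambda a$ for all $a\in V$. This proves irreducibility, and with it the cyclicity of $\Omega$.
\end{proof}

Theorems \ref{theo:generators} and \ref{theo:net} prove parts (i) and (ii) of Theorem \ref{theo:main}.

\section{Back to VOSAs}\label{sec:back}

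We now prove part (iii). Let $\A$ be a graded-local conformal net, and let $a$ be an eigenvector of $L_0$ with eigenvalue $d$. Put
\begin{equation}\label{eq:aphi}
a^n:=\frac{L_{-1}^na}{n!},\qquad a(\varphi):=\sum_{n\geq0}\widehat\varphi(-d-n)\,a^n .
\end{equation}
The series converges because $\norm{a^n}$ grows polynomially in the two cases we need. For $\A=\A_V$ this follows from \eqref{eq:skew} and the energy bounds. For quasi-primary $a$, that is when $L_1a=0$, it follows from \eqref{eq:sl2} below.

For $\varphi\in C_c^\infty(\tilde I)$, the \textbf{Fredenhagen-J\"or{\ss} (FJ) operator} $Y_I(a,\varphi)$ is the closure, when it exists, of
\begin{equation}\label{eq:FJ}
B\Omega\longmapsto B\,a(\varphi)\qquad (B\in\A(I)'),
\end{equation}
see \cite{FJ96} and \cite[Chapter 9]{CKLW18}. The map \eqref{eq:FJ} is well defined by (N1). It involves only the net, the vacuum and the M\"obius representation.

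\begin{lem}\label{lem:dense}
The space $\D_I:=\{B\Omega\mid B\in\A(I)'\text{ smooth}\}$ is dense in $\Hh^\infty$.
\end{lem}

\begin{proof}
It suffices to approximate an eigenvector $v$ of $L_0$, say with eigenvalue $q$. Fix $J\Subset I'$. By (N1), there are $B_k\in Z^*\A(J)Z$ with $B_k\Omega\to v$. Choose $h$ supported so close to $0$ that $(B_k)_h\in Z^*\A(I')Z\subseteq\A(I)'$, and such that $\tilde h(\lambda):=\int h(t)e^{it\lambda}dt$ satisfies $\tilde h(q)=1$. Every $\Lambda^r\tilde h(L_0)$ is bounded. Hence $(B_k)_h\Omega=\tilde h(L_0)B_k\Omega\to v$ in $\Hh^\infty$.
\end{proof}

\begin{lem}\label{lem:nu}
Let $V,W$ be VOSAs with non-negative weights and with $W_0=\C\Omega$. Let $g:V\to W$ be a linear or antilinear isomorphism of vertex superalgebras intertwining $L_0$ and $L_1$. Then $g\nu^V=\nu^W$.
\end{lem}

\begin{proof}
The vector $u:=g\nu^V-\nu^W\in W_2$ satisfies $L_1u=0$ and $u_{(1)}=gL_0g^{-1}-L_0=0$. Since $L_2u\in\C\Omega$, skew-symmetry gives
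\[
0=u_{(1)}\nu^W=L_0u-L_{-1}L_1u+\tfrac12L_{-1}^2L_2u=2u.\qedhere
\]
\end{proof}

\begin{theo}\label{theo:back}
Let $V,W$ be simple strongly graded-local unitary VOSAs.
\begin{itemize}
\item[(i)] In the net $\A_V$, we have $Y_I(a,\varphi)=Y(a,\varphi)$ for all homogeneous $a\in V$ and all $\varphi\in C_c^\infty(\tilde I)$.
\item[(ii)] The isomorphisms $\A_V\to\A_W$ are exactly the extensions of the unitary VOSA isomorphisms $V\to W$.
\item[(iii)] If $V$ and $W$ are isomorphic, then they are unitarily isomorphic. If $\Aut(V)$ is compact in the topology of $\prod_d\operatorname{GL}(V_d)$, then all its elements are unitary.
\end{itemize}
\end{theo}

\begin{proof}
(i) By \eqref{eq:skew}, $Y(a,\varphi)\Omega=a(\varphi)$. Being affiliated with $\A_V(I)$, the operator $Y(a,\varphi)$ extends \eqref{eq:FJ}. By Lemma \ref{lem:dense}, the domain of \eqref{eq:FJ} contains a core for $Y(a,\varphi)$.

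(ii) A unitary VOSA isomorphism intertwines the smeared vertex operators, and hence the nets. Conversely, let $g$ be an isomorphism of the nets. By (N2), it maps $V_d$ onto $W_d$ and intertwines $L_{\pm1}$. So $g\,a(\varphi)=(ga)(\varphi)$, and (i) gives $gY(a,\varphi)g^*=Y(ga,\varphi)$ for $\varphi$ of small support. By linearity, $ga_n=(ga)_ng$ on $V$. Lemma \ref{lem:nu} shows that $g$ preserves the conformal vector.

(iii) Let $g:V\to W$ be an isomorphism. For $a,b\in V_d$, equation \eqref{eq:adj} gives
\[
(\theta a|b)\,\Omega=(-1)^{2d^2+d}(e^{L_1}a)_d\,b .
\]
The right-hand side uses only the VOSA structure, so $g$ preserves the bilinear form $(\theta\cdot|\cdot)$. Its adjoint, taken on each weight space, is therefore the VOSA isomorphism $g^*=\theta_Vg^{-1}\theta_W$. Thus $P:=g^*g$ is an automorphism that is positive definite on each $V_d$. It fixes $\Omega$ and $\nu$, and its eigenvalues multiply under the products $a_{(n)}b$. Hence $P^{-1/2}$ is an automorphism, and $gP^{-1/2}$ is a unitary isomorphism. If $W=V$ and $\Aut(V)$ is compact, then the powers $P^k$, $k\in\Z$, are bounded on each $V_d$. This forces $P=1$.
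\end{proof}

The proof of Theorem \ref{theo:main} is complete. Applying (iii) to the identity map shows also that $\A_V$ is independent, up to isomorphism, of the invariant scalar product.

\section{A Bisognano-Wichmann property and the converse construction}\label{sec:converse}

When the starting point is a net, the adjoint of an FJ operator has to be computed, and here modular theory is needed.

\subsection{The Bisognano-Wichmann property}

Consider a positive-energy unitary representation of the double cover of the M\"obius group. Let $K$ be the self-adjoint generator of dilations, normalized to equal $i\pi(L_1-L_{-1})$ on finite-energy vectors. For a quasi-primary vector $a$ of weight $d$, the $\mathfrak{sl}_2$ relations give
\begin{equation}\label{eq:sl2}
\begin{gathered}
L_{-1}a^n=(n+1)a^{n+1},\qquad L_1a^n=(2d+n-1)a^{n-1},\\
\norm{a^n}^2=\binom{2d+n-1}{n}\norm a^2,
\end{gathered}
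\end{equation}
where $a^{-1}:=0$. The proof below continues the dilation orbit of $a$ to a strip, whose two edges correspond to the two semicircles. Analytic continuation is the classical approach \cite{BW75,BS90}. Boundary values of orbits of such vectors are studied for general Lie groups in \cite{FNO}.

\begin{theo}\label{theo:BW}
Let $a$ be quasi-primary of weight $d$, let $\varphi\in C_c^\infty((0,\pi))$, and put $\check\varphi(x):=\varphi(-x)$. Then $a(\varphi)$ is in the domain of $e^{K/2}$, and $e^{K/2}a(\varphi)=e^{i\pi d}a(\check\varphi)$.
\end{theo}

\begin{proof}
On the strip $|\operatorname{Im}\zeta|\leq\pi/2$, put
\[
z:=\tanh(\zeta/2),\qquad k_n(\zeta):=\cosh(\zeta/2)^{-2d}z^n.
\]
There $\cosh(\zeta/2)$ has positive real part, and we use the principal branch. Also $|z|\leq1$, with strict inequality in the interior. We have $2k_n'=nk_{n-1}-(2d+n)k_{n+1}$. So, by \eqref{eq:sl2}, the function $A(\zeta):=\sum_nk_n(\zeta)a^n$ satisfies
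\[
A'=\tfrac12(L_{-1}-L_1)A=\tfrac{i}{2\pi}KA
\]
in the open strip. For $g\in C_c^\infty(\R)$ and $|y|\leq\pi/2$, define
\[
c_n(y):=\int g(t)k_n(t+iy)\,dt,\qquad X(y):=\sum_nc_n(y)a^n.
\]
The derivative $dz/d\zeta$ has no zeros on the strip. Integrating by parts $r$ times against the powers of $z$ therefore gives $|c_n(y)|\leq C_r(1+n)^{-r}$, uniformly in $y$. Thus $X$ is continuous on $[-\pi/2,\pi/2]$, and $X'=-\frac1{2\pi}KX$ in the interior. If $Q$ is the spectral projection of $K$ for a bounded interval, it follows that $QX(-\pi/2)=e^{K/2}QX(\pi/2)$. Letting $Q\to1$, we find that $X(\pi/2)$ is in the domain of $e^{K/2}$ and
\begin{equation}\label{eq:edges}
e^{K/2}X(\pi/2)=X(-\pi/2).
\end{equation}

On the upper edge $\zeta=t+i\pi/2$, we have $z=e^{ix}$ with $x\in(0,\pi)$. From $\cosh(\zeta/2)^{-2}=1-z^2$ we obtain
\[
k_n(\zeta)=e^{-i\pi d/2}(2\sin x)^de^{i(d+n)x},\qquad \frac{dt}{dx}=-\frac1{\sin x}.
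\]
On the lower edge, $k_n$ takes the conjugate values. Choose $g$ so that $g(t)(2\sin x)^d/\sin x=\varphi(x)/2\pi$. Then $X(\pi/2)=e^{-i\pi d/2}a(\varphi)$ and $X(-\pi/2)=e^{i\pi d/2}a(\check\varphi)$, so \eqref{eq:edges} is the claim.
\end{proof}

\subsection{From nets to VOSAs}

Let $\A$ be an irreducible graded-local conformal net, and let $V$ be its space of finite-energy vectors. Let $S_+=J_+\Delta_+^{1/2}$ be the Tomita operator of the algebra of the upper semicircle $S^1_+$ with respect to $\Omega$. We use two further published facts.
\begin{itemize}
\item[\textbf{(N3)}] $\A(I')=Z\A(I)'Z^*$ and $\Delta_+=e^K$. The antiunitary involution $\theta:=ZJ_+$ commutes with $L_0$ and $L_{\pm1}$, and $\theta\A(I)\theta=\A(jI)$, where $j(z)=\overline z$. See \cite[Theorems 2 and 5]{CKL08}.
\item[\textbf{(N4)}] $U$ arises as in (D1) from a unitary representation $(L_n)$ of the Virasoro algebra on $V$, and the $L_n$ satisfy energy bounds. See \cite[Appendix A]{Car04} and \cite{GW85}.
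\end{itemize}
The proof of the next theorem keeps the outline of \cite[Theorem 9.3]{CKLW18} and \cite[Theorem 8.9]{CGH}. What changes is that its two main inputs are now Theorems \ref{theo:generators} and \ref{theo:BW}. For local nets, a stronger statement is proved in \cite{HT26b}.

\begin{theo}\label{theo:converse}
Assume that the eigenspaces of $L_0$ are finite-dimensional, and let $\F$ be a $\theta$-invariant set of quasi-primary vectors. Suppose that for each $a\in\F$ there are $M,s,k$ such that
\begin{equation}\label{eq:FJbound}
\norm{B\,a(\varphi)}\leq M\norm\varphi_{C^s}\norm{\Lambda^kB\Omega}
\end{equation}
for all $I\in\J$, all $\varphi\in C_c^\infty(\tilde I)$ and all smooth $B\in\A(I)'$. Then the FJ operators $Y_I(a,\varphi)$ with $a\in\F$ exist. If those localized in $I$ generate $\A(I)$ for every $I\in\J$, then $V$ is a simple strongly graded-local unitary VOSA and $\A=\A_V$.
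\end{theo}

\begin{proof}
\textit{Step 1: the modes.} Fix $a\in\F$ of weight $d$. By \eqref{eq:FJbound} and Lemma \ref{lem:dense}, the restriction of \eqref{eq:FJ} to $\D_I$ extends to a continuous map $X(a,\varphi):\Hh^\infty\to\Hh$. This map is unchanged when $I$ is enlarged, since $\D_I\subseteq\D_J$ for $J\subseteq I$. A partition of unity thus defines $X(a,\varphi)$ for all $\varphi\in C_c^\infty(\R)$.

We have $e^{itL_0}a(\varphi)=a(\varphi(\cdot-t))$, so $X(a,\cdot)$ satisfies \eqref{eq:rot}. It is periodic or antiperiodic according to the parity of $2d$. Let $a_n$, $n\in\Z-d$, be its Fourier coefficients. They map $V_q$ to $V_{q-n}$ by \eqref{eq:rot}, and satisfy energy bounds by \eqref{eq:FJbound}. Hence $X(a,\varphi)=\sum_n\widehat\varphi(n)a_n$ preserves $\Hh^\infty$. By \eqref{eq:aphi}, the field $a(z):=\sum_na_nz^{-n-d}$ satisfies $a(z)\Omega=e^{zL_{-1}}a$.

\textit{Step 2: adjoints.} Put $\overline a:=(-1)^{2d^2+d}\theta a$, and let $\varphi\in C_c^\infty((0,\pi))$. By Theorem \ref{theo:BW} and (N3),
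\[
S_+a(\varphi)=Z^*\theta\,e^{i\pi d}a(\check\varphi)=\overline a(\overline\varphi),
\]
because $Z^*$ equals $1$ on even vectors and $-i$ on odd ones. So for $B,C\in\A(S^1_+)'$,
\[
(C\Omega|B\,a(\varphi))=(B^*C\Omega|a(\varphi))=(S_+a(\varphi)|C^*B\Omega)=(C\,\overline a(\overline\varphi)|B\Omega).
\]
By Lemma \ref{lem:dense}, rotations and linearity, \eqref{eq:adj} holds for $a\in\F$. In particular, $X(a,\varphi)$ has a closure $Y(a,\varphi)$.

Let $\varphi\in C_c^\infty(\tilde I)$ and $B\in\A(I)'$. For $h$ supported near $0$, we have $X(a,\varphi)B_h\Omega=B_h\,a(\varphi)$. In the limit, $Y(a,\varphi)$ extends \eqref{eq:FJ}. As $\D_I$ is a core, $Y_I(a,\varphi)$ exists and equals $Y(a,\varphi)$. It is affiliated with $\A(I)$. From now on we assume the generating hypothesis, which reads $\A=\A_\F$.

\textit{Step 3: locality.} Add to our fields $L(z):=\sum_nL_nz^{-n-2}$. For $f$ supported over $I$, the operator $T(f)$ is affiliated with $\A(I)$, by (B) and (N3). Operators affiliated with commuting von Neumann algebras commute on a domain invariant under them and their adjoints. So (E) shows that any two of our fields, smeared in disjoint intervals, have zero graded commutator on $\Hh^\infty$.

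Let $a(z),b(z)$ be two of these fields, and let $u\in V_p$, $v\in V_q$. The numbers $(u|[a_m,b_{q-p-m}]v)$ are then the Fourier coefficients of an (anti)periodic distribution supported in $2\pi\Z$. They are therefore the values of a polynomial in $m$. The energy bounds give a bound $r$ on its degree that is independent of $u$ and $v$. Hence $(z-w)^{r+1}[a(z),b(w)]=0$.

\textit{Step 4: the VOSA.} The subspace generated from $\Omega$ by the modes of $\F$ is graded, and invariant under these modes and their adjoints. The projection onto its closure commutes with $\A_\F=\A$. By irreducibility and the finite dimension of the $V_q$, the subspace is $V$.

For $a\in\F$, the field $e(w):=[L_{-1},a(w)]-\partial_wa(w)$ annihilates $\Omega$. By Dong's lemma \cite[Lemma 3.2]{Kac01}, it is local with respect to all our fields $b(z)$. If $e(w)v=0$, then $(z-w)^Ne(w)b(z)v=0$ for large $N$. This identity holds in $V((w))((z))$, where $z-w$ is invertible, so $e(w)b(z)v=0$. By induction, $e(w)=0$.

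The existence theorem \cite[Theorem 4.5]{Kac01} says that mutually local, translation covariant fields which create $V$ from $\Omega$ generate a vertex superalgebra structure. We obtain a VOSA generated by $\F$, with $\nu=L_{-2}\Omega$. Vectors of weight zero are M\"obius invariant, so $V_0=\C\Omega$ by irreducibility \cite[Proposition 7]{CKL08}.

\textit{Step 5: unitarity.} By (N3), $\theta$ maps $\A(I)'$ onto $\A(jI)'$, and $\theta\,a(\varphi)=(\theta a)(\overline{\check\varphi})$. So \eqref{eq:FJ} gives $\theta a_n\theta=(\theta a)_n$ for $a\in\F$. By \eqref{eq:assoc} this extends to all $a\in V$, and $\theta\nu=\nu$ by Lemma \ref{lem:nu}. For an antilinear involutive automorphism, it suffices to verify \eqref{eq:adj} on a generating set \cite[Proposition 2.5]{AL17}. This was done in Step 2, so $V$ is unitary.

A non-zero ideal contains some non-zero $v\in V_d$, and hence $\overline v_dv=\norm v^2\Omega$. Thus $V$ is simple. By Theorem \ref{theo:generators}, $V$ is energy-bounded and $\A_V=\A_\F=\A$. In particular, $V$ is strongly graded-local.
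\end{proof}

\end{document}
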